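# The semiparametric efficiency bound under unknown dependence, and its attainment in generalized partially linear additive models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact local asymptotic minimax risk for the Euclidean parameter of a generalized partially linear additive model when the within-cluster dependence is unknown, the clusters may be arbitrarily long, and the covariates need not be strictly exogenous. The lower bound is proved for general moment restrictions with unknown functions on a stationary process, without Markov or Gaussian assumptions. It shows in particular that Hansen's bound for method of moments estimators is a bound for all estimators, which extends Chamberlain's theorem to dependent data. The proof constructs stationary least favorable families that satisfy every moment restriction exactly and retain the mixing properties of the true law. For the additive model we give an explicit estimator that attains the bound, together with a consistent variance estimate. It uses no working covariance, and it needs no smoothness of the covariance, the design density or the least favorable directions.

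## 1. Introduction

Marginal models describe the mean of a longitudinal response and leave its dependence unspecified. They are usually fitted by the generalized estimating equations (GEE) of Liang and Zeger [21]. How to use the dependence efficiently when some covariates enter nonparametrically was studied by Lin and Carroll [22], Wang, Carroll and Lin [28], and Huang, Zhang and Zhou [17]. Cheng, Zhou and Huang [5] treated the generalized partially linear additive model. They derived the information bound under moment conditions alone and showed that a spline GEE estimator attains it.

That theory rests on three restrictions. First, the working covariance must be correct. Li [20] and Cheng, Honda and Li [6] estimate the covariance in related models, under assumptions on its structure and smoothness. Second, the mean model must hold given all covariates in the cluster. Pepe and Anderson [24] pointed out that this can fail for time-varying covariates, and Lai and Small [19] proposed moment estimators under weaker assumptions. The responses then have different conditioning sets. For independent data, Ai and Chen [2] found the bound for nested sets. Hristache and Patilea [16] treated non-nested sets and left the case of unknown functions to a conjecture. Third, the cluster sizes must be bounded. Xie and Yang [30] and Ma [23] obtained limit distributions for growing clusters, but these do not say how well an arbitrary estimator can do.

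Long clusters lead to a general question about moment restrictions. For independent data, Chamberlain [4] proved that no estimator improves on the best generalized method of moments (GMM) estimator; see Ai and Chen [1] for models with unknown functions. For stationary data, Hansen [11, 12] found the smallest variance within the GMM class. Bounds over all estimators are available for linear Gaussian models (Hansen [13]) and for observations known to be Markov (Wefelmeyer [29]; Carrasco and Florens [3]). We know of no general result for serially correlated residuals with dependence of unknown form. There is then no transition density to perturb. A perturbed process must nevertheless remain stationary and weakly dependent, and must satisfy infinitely many constraints.

This paper removes the three restrictions together. Theorem 1 gives a local asymptotic minimax bound for stationary moment restriction models, allowing nonlinear residuals, lagged responses, unknown functions, and infinite or non-nested conditioning sets. Theorems 2 and 3 show that one estimator attains this bound in the additive model, for any number of long clusters, including one. The result also covers independent subjects with a fixed number of visits and an arbitrary measurable conditional covariance.

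Like Chamberlain, we prove the lower bound by finding a tractable parametric family in every neighborhood of the true law. In place of his multinomial laws we cut the process into independent segments of geometric length, as in the stationary bootstrap of Politis and Romano [25], and tilt each segment. The new step restores all the moment restrictions by redrawing a small fraction of the responses, at an arbitrarily small cost in Fisher information.

The estimator combines instruments in the manner of Hansen [11] and Qu, Lindsay and Li [27]. Each instrument is first balanced against the nuisance functions, in the spirit of Hirshberg and Wager [15]. This is done by averaged stochastic approximation [26]; a related recursion appears in Deshpande et al. [8].

Section 2 describes the models and the estimator. Section 3 states the conditions and the results. Section 4 evaluates the bound in an example. All proofs are in the Appendix.

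*Notation.* A prime denotes transposition, except in the derivative $\mu'$. Symmetric matrices are ordered by positive semidefiniteness, and $C$ is a constant that may change from line to line. If $f$ is a function of a two-sided path, $f_t$ is its value at the path shifted by $t$. Total variation distance is denoted by $\mathrm{TV}$. For a stationary law $Q$, the absolute regularity coefficient $b_Q(l)$ is the TV distance between the joint law of the path on $(-\infty,0]$ and on $[l,\infty)$ and the product of the two marginals. We set $b_Q(l)=1$ for $l\le0$. With $Q^m$ the law of $m$ consecutive observations, put
$$d(Q,P)=\sum_{m\ge1}2^{-m}\,\mathrm{TV}(Q^m,P^m).$$

## 2. The model setup

Let $U_t=(V_t,Y_t)$, $t\in\mathbb Z$, be strictly stationary, with values in a product of two Euclidean Borel sets. We observe $n$ independent clusters, the $i$th distributed as $(U_1,\dots,U_{m_i})$. Put $N=\sum_i m_i$. All limits are taken along designs with $n/N\to0$.

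In the additive model $Y_t=(Y_{t1},\dots,Y_{tJ})'$, and $V_t$ contains covariates $X_{tj}\in\mathbb R^K$ and $T_{tj}\in[0,1]^D$. We assume
$$E(Y_{tj}\mid\mathcal F_{tj})=\mu\{X_{tj}'\beta+\theta_1(T_{tj1})+\dots+\theta_D(T_{tjD})\},\qquad \int_0^1\theta_d=0, \tag{1}$$
where $(X_{tj},T_{tj})$ is $\mathcal F_{tj}$-measurable. The information set $\mathcal F_{tj}$ may contain only the current covariates, their past as well, or their whole path. The last case is called strict exogeneity. The law of the covariates is not modeled, so they may respond to earlier outcomes.

Two designs are included. For long clusters, $t$ indexes visits and $J=1$. For the classical design with $J$ visits per subject, $t$ indexes subjects, the $U_t$ are i.i.d., and $n=1$.

The lower bound holds in a wider setting. Fix $r\ge0$ and let $H_t=(U_{t-r},\dots,U_{t-1},V_t)$. Let $\rho_t(\vartheta)=\rho(H_t,Y_t;\vartheta)\in\mathbb R^J$ be a known residual function of $\vartheta=(\beta,\theta)$. The model is
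$$E\{a_0'\rho_0(\vartheta)\}=0\quad\text{for all }a\in\mathcal A, \tag{2}$$
where the set $\mathcal A$ of instruments is of one of three kinds.

- **I1.** All bounded $a$ whose $j$th component is $\mathcal F_{0j}$-measurable. Here $\mathcal F_{0j}$ is generated by an arbitrary collection of coordinates of $H_0$ and of $(V_t)_{t\in\mathbb Z}$.
- **I2.** The same, with $\mathcal F_{0j}=\sigma(V_t,\,t\le0;\ Y_t,\,t\le-q)$ for all $j$ and some $q\ge1$.
- **I3.** The linear span of finitely many bounded functions of $H_0$.

Kind I2 gives the multiperiod restrictions of [12], and I3 gives finitely many moment equations. Model (1) is the case $r=0$ with instruments of kind I1 or I2. Its residual at the true parameter is denoted by $e_t$.

We now define the estimator for (1). Expand $\theta_d(x)=\sum_{l\ge1}\theta_{dl}\sqrt2\cos(\pi lx)$ and put
$$\|\vartheta\|_\alpha^2=|\beta|^2+\sum_{d,l}l^{2\alpha}\theta_{dl}^2,\qquad |\vartheta|=\|\vartheta\|_0 .$$
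Let $\eta_t(\vartheta)\in\mathbb R^J$ be the vector of linear predictors in (1). The constants $\alpha>1/2$ and $A$ are those of Section 3.1. Fix $\alpha_0\in(1/2,\alpha)$ and let $\mathbb H$ be the Hilbert space with norm $\|\cdot\|_{\mathbb H}=\|\cdot\|_{\alpha_0}$. For bounded covariates, the linear map $\eta_t:\mathbb H\to\mathbb R^J$ and its adjoint $\eta_t^*$ have norm at most $C$. We identify $c\in\mathbb R^K$ with $(c,0)\in\mathbb H$.

Choose $g^1,g^2,\ldots\in\mathcal A$ with components in $[-1,1]$, such that $g^l$ depends only on $(U_t)_{|t|\le l}$ and their span is $L_2$-dense in $\mathcal A$ under every law. Indicators of rational boxes in finitely many admissible coordinates, multiplied by unit vectors, can be used. Put
$$\nu=\lfloor Ne^{-2\sqrt{\log N}}\rfloor,\quad L=\lfloor\min\{\log N,\sqrt{N/n}\}\rfloor,\quad k=\lfloor\log L\rfloor,\quad\gamma=1/\log N .$$

Concatenate the clusters in decreasing order of size. From the beginning, extract $3\nu$ blocks of $L$ consecutive observations, each inside one cluster and each followed by a gap of length at least $e^{\sqrt{\log N}}$. Clusters shorter than $L$ hold at most $nL=o(N)$ observations, so this can be done within the first $o(N)$ observations. The rest is the main sample.

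Divide the blocks into three groups of $\nu$, and call the midpoint of each block time $0$. A time is *usable* if it has $k$ neighbors on each side within its block, or within its cluster in the main sample. The main sample has $N_1=N-o(N)$ usable times.

*Step 1 (pilot).* Let $\Psi$ be a primitive of $\mu$. Let $\tilde\vartheta=(\tilde\beta,\tilde\theta)$ minimize the average over the first group of
$$\sum_j\{\Psi(\eta_{0j}(\vartheta))-Y_{0j}\eta_{0j}(\vartheta)\},$$
subject to $\|\vartheta\|_\alpha\le A$ and $\theta_{dl}=0$ for $l>\nu^{1/(2\alpha+1)}$. Put $\tilde e_t=Y_t-\mu(\eta_t(\tilde\vartheta))$ and $\tilde\Delta_t=\operatorname{diag}\mu'(\eta_t(\tilde\vartheta))$.

*Step 2 (balancing).* Let $[\cdot]_M$ truncate each component to $[-M,M]$, where $M$ is the constant of Lemma 2 in the Appendix. Given a pair $(g,c)$, start from $\lambda_1=0\in\mathbb H$ and set
$$a^{(i)}=[g-\eta_0(\lambda_i)]_M,\qquad \lambda_{i+1}=\lambda_i+\gamma\{\eta_0^*\tilde\Delta_0a^{(i)}-c\}. \tag{3}$$
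The expression in braces is evaluated on the $i$th block of the second group. The output is the instrument $\hat a=\nu^{-1}\sum_{i\le\nu}a^{(i)}$. The pairs $(0,c)$, with $c$ running over the coordinate vectors, give the columns of a $J\times K$ matrix $\hat{\mathbf A}$. The pairs $(g^l,0)$, $l\le k$, give the columns of a $J\times k$ matrix $\hat{\mathbf B}$.

*Step 3 (combination).* For each block of the third group, let $\mathbf s$ be the sum of $(\hat{\mathbf A}_t,\hat{\mathbf B}_t)'\tilde e_t$ over its usable times. Let $\hat\Omega$ be the average of $\mathbf s\mathbf s'/(L-2k)$, partitioned into blocks of sizes $K$ and $k$. Put
$$\hat\Lambda=(\hat\Omega_{22}+k^{-1}\mathrm{Id})^{-1}\hat\Omega_{21},\qquad \hat{\mathbf W}=\hat{\mathbf A}-\hat{\mathbf B}\hat\Lambda .$$
The estimator and its variance estimate are
$$\hat\beta=\tilde\beta+\frac1{N_1}\sum\hat{\mathbf W}_t'\tilde e_t,\qquad \hat\Sigma=(\mathrm{Id},-\hat\Lambda')\,\hat\Omega\,(\mathrm{Id},-\hat\Lambda')', \tag{4}$$
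where the sum runs over the usable times of the main sample.

## 3. Theoretical studies

### 3.1. Regularity conditions

In model (1), $\mu$ is twice continuously differentiable with $\mu'>0$. The responses take values in a set $\mathcal Y\subset\mathbb R$, and the range of $\mu$ lies in the interior of the convex hull of $\mathcal Y$. This covers continuous, binary and count responses with their usual links. For $A\ge1$, let $\mathcal P_A$ be the set of stationary laws that satisfy (1) and the following conditions.

- **C1.** For each $j$, $|X_{0j}|\le A$ and $T_{0j}$ has a Lebesgue density between $1/A$ and $A$.
- **C2.** $E|\eta_0(u)|^2\ge|u|^2/A$ for all $u$ with $|u|<\infty$.
- **C3.** $\|\vartheta\|_\alpha\le A$, where $\alpha>1/2$ is fixed.
- **C4.** $E|e_0|^4\le A$.
- **C5.** $b(l)\le A\exp(-l^{1/A})$ for $l\ge1$.

Condition C2 identifies the parameter, which we write as $\vartheta(Q)$. Condition C3 holds for some $\alpha$ and $A$ whenever each $\theta_d$ is Hölder continuous with exponent above $1/2$. Condition C5 includes geometric mixing.

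The next condition is imposed only on the law $P$ at which efficiency is assessed, and not on its neighbors. Let $P$ satisfy (2) at $\vartheta_0=(\beta_0,\theta_0)$, and write $\rho_t=\rho_t(\vartheta_0)$. Let $\mathcal L$ be the closure of $\mathcal A$ in $L_2(P)$, with inner product $\langle a,\tilde a\rangle=E_P(a'\tilde a)$.

- **C6.** $E_P|\rho_0|^2<\infty$, and there are bounded operators $\Gamma_l$ on $\mathcal L$ with
$$\langle a,\Gamma_l\tilde a\rangle=E_P\{(a_0'\rho_0)(\tilde a_l'\rho_l)\},\qquad \sum_{l\in\mathbb Z}\|\Gamma_l\|<\infty .$$
The operator $\Gamma=\sum_l\Gamma_l$ has a bounded inverse.

Thus $\Omega(a)=\langle a,\Gamma a\rangle$ is the long-run variance of $a_t'\rho_t$. We use the same notation for matrices of instruments, and write $\Omega_Q$ for long-run covariances under another law $Q$.

Condition C6 plays the role of the eigenvalue condition in [5]. Under strict exogeneity it holds if the conditional autocovariances have summable supremum norms and the conditional covariance matrices have eigenvalues bounded away from zero. When $\Gamma_0$ is bounded, summability is automatic under I2, because $\Gamma_l=0$ for $|l|\ge q$. It then also holds if the instruments involve a fixed window and the maximal correlation coefficients of the process are summable.

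For the general model (2), let $u=(v,\varphi)$ range over $\mathbb R^K\times\mathbb L$, where $\mathbb L$ is a linear space of directions for $\theta$.

- **C7.** (i) On each finite-dimensional subspace of directions, $\vartheta_0+u$ is an admissible parameter for small $u$. There, $u\mapsto\rho(h,y;\vartheta_0+u)$ has first and second derivatives bounded uniformly in $(h,y)$.
 (ii) There is a probability kernel $\mathsf K_h(dy)$ under which $\rho(h,\cdot\,;\vartheta_0)$ has mean zero, is bounded by $C$, and has covariance at least $C^{-1}\mathrm{Id}$, for every $h$.
 (iii) Either $r=0$ or $\rho(\cdot,\cdot\,;\vartheta_0)$ is bounded.

Condition C7 concerns the residual function, not the law of the data. It holds in model (1) with bounded covariates. Take $\mathbb L$ to be the finite cosine sums, and let $\mathsf K_h$ draw the $J$ responses independently from two points of $\mathcal Y$ that strictly bracket all the means.

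### 3.2. Efficient instrument and efficiency bound

Let $\dot\rho_0(u)$ be the derivative of the residual in direction $u$, and let $Gu$ be the projection of $-\dot\rho_0(u)$ on $\mathcal L$. Define the matrix $\mathbf I$ by
$$v'\mathbf Iv=\inf_{\varphi\in\mathbb L}\big\langle G(v,\varphi),\,\Gamma^{-1}G(v,\varphi)\big\rangle. \tag{5}$$
In model (1), $Gu=\Delta_0\eta_0(u)$ with $\Delta_0=\operatorname{diag}\mu'(\eta_0(\vartheta_0))$, and $\mathbf I$ is positive definite by C2. For independent subjects under strict exogeneity, $\Gamma$ is multiplication by the conditional covariance matrix, and (5) is the information matrix of [5].

**Lemma 1.** *Assume C6 and that $\mathbf I$ is positive definite. Among the $J\times K$ matrices $\mathbf W$ with columns in $\mathcal L$ that satisfy $\langle\mathbf W,Gu\rangle=v$ for all $u=(v,\varphi)$, the smallest value of $\Omega(\mathbf W)$ is $\mathbf I^{-1}$. It is attained at a matrix $\mathbf W^*$.*

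When there is no unknown function, $\mathbf I^{-1}$ is therefore the GMM bound of Hansen [12]. The next theorem shows that it applies to every estimator.

A *loss* is a bounded continuous function $\omega\ge0$ on $\mathbb R^K$ with symmetric convex sublevel sets. We write $R_\omega(\Sigma)=E\omega(\Sigma^{1/2}Z)$, where $Z$ is standard normal.

**Theorem 1 (Lower bound).** *Let the stationary law $P$ satisfy (2), C6 and C7, with $\mathbf I$ positive definite. There is a constant $C$ with the following property. For every $\varepsilon>0$ there are a linear map $u(v)=(v,\varphi(v))$, a number $v_0>0$ and stationary laws $Q_v$, $|v|\le v_0$, such that:*

*(i) $Q_v$ satisfies (2) at $\vartheta_v=\vartheta_0+u(v)$, and $d(Q_v,P)<\varepsilon$.*

*(ii) The law of $V_0$ under $Q_v$ has density between $1/2$ and $2$ with respect to its law under $P$. Moreover,*
$$b_{Q_v}(l)\le b_P(\lfloor l/2\rfloor-r)+Ce^{-l/C},\qquad E_{Q_v}|\rho_0(\vartheta_v)|^4\le C(1+E_P|\rho_0|^4).$$

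*(iii) For every sequence of estimators $\check\beta$ and every loss,*
$$\liminf_N\ \sup_{|v|\le v_0}E_{Q_v}\,\omega\{\sqrt N(\check\beta-\beta_0-v)\}\ \ge\ R_\omega\{(\mathbf I+\varepsilon\,\mathrm{Id})^{-1}\}.$$

*If the $U_t$ are i.i.d. under $P$, $r=0$, and the instruments depend only on $V_0$, then the $Q_v$ can be taken to be i.i.d. laws.*

The constant in (ii) does not depend on $\varepsilon$. The bound therefore does not come from alternatives with increasingly long memory or heavy tails. Polynomial and geometric mixing are both retained.

**Remark 1.** The bound is over small fixed neighborhoods of $P$, as in Hájek [10] and Chamberlain [4]. Suppose that an estimator is asymptotically normal uniformly over such a neighborhood, with a covariance that is continuous at $P$. Then its covariance at $P$ is at least $\mathbf I^{-1}$. We do not claim a convolution theorem along alternatives contiguous to $P$ itself.

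### 3.3. Asymptotic properties

We return to model (1) and the estimator (4).

**Theorem 2 (Asymptotic normality).** *Under any sequence $P_N\in\mathcal P_A$, we have $\hat\Sigma=O_P(1)$ and*
$$\hat\beta-\beta(P_N)=\frac1{N_1}\sum\hat{\mathbf W}_t'e_t+o_P(N^{-1/2}).$$
*For every bounded continuous $f$, with $Z$ independent of the data,*
$$Ef\big(\sqrt N\{\hat\beta-\beta(P_N)\},\hat\Sigma\big)-Ef\big(\hat\Sigma^{1/2}Z,\hat\Sigma\big)\to0 .$$

**Theorem 3 (Efficiency).** *Let $P\in\mathcal P_A$ satisfy C6. If $P_N\in\mathcal P_A$ and $d(P_N,P)\to0$, then $\hat\Sigma\le\mathbf I^{-1}+o_P(1)\,\mathrm{Id}$ under $P_N$. Under $P$ itself,*
$$\hat\Sigma\xrightarrow{P}\mathbf I^{-1},\qquad \sqrt N(\hat\beta-\beta_0)\xrightarrow{d}\operatorname{Normal}(0,\mathbf I^{-1}).$$

Combining the three theorems gives the exact risk. Put
$$\mathcal R_{N,\varepsilon}(\check\beta)=\sup_{Q\in\mathcal P_A,\ d(Q,P)<\varepsilon}E_Q\,\omega\{\sqrt N(\check\beta-\beta(Q))\}.$$

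**Corollary 1.** *Let $P\in\bigcup_A\mathcal P_A$ satisfy C6. For all sufficiently large $A$ and every loss,*
$$\lim_{\varepsilon\downarrow0}\liminf_N\ \inf_{\check\beta}\mathcal R_{N,\varepsilon}(\check\beta)
=\lim_{\varepsilon\downarrow0}\limsup_N\ \mathcal R_{N,\varepsilon}(\hat\beta)=R_\omega(\mathbf I^{-1}).$$

**Remark 2.** Only the functions $\theta_d$ are assumed smooth. The conditional covariances, the design density and $\mathbf W^*$ may be merely measurable. On the other hand, we assume stationarity, so the bounded clusters of unequal size allowed in [5] are not covered. The tuning sequences are chosen to work at every $P$ and are not recommendations for small samples.

## 4. A numerical illustration

Take $J=1$ and $Y_t=\beta_1+\beta_2X_t+\sum_d\theta_d(T_{td})+e_t$. Let $V_t=(X_t,T_t)$ be i.i.d., with $T_t$ uniform and $X_t$ bounded, independent of $T_t$, and of mean zero and variance one. Let the errors be independent of the covariates and satisfy C4 and C5. Assume that their autocovariances $c_l$ have a strictly positive spectrum $\sum_lc_le^{ilx}$. For a set $\mathcal S\subset\mathbb Z$ containing $0$, consider the model with $\mathcal F_0=\sigma(V_s:s\in\mathcal S)$.

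Here $\Gamma a=\sum_lc_lE(a_l\mid\mathcal F_0)$, and C6 holds. The closed span of $\{X_s:s\in\mathcal S\}$ is invariant under $\Gamma$, which acts on it as the matrix $(c_{s-t})_{s,t\in\mathcal S}$. Constants and functions of $T_0$ are orthogonal to this span. By (5), the variance bound for $\beta_2$ is the mean squared error of the best linear prediction of $e_0$ from $\{e_s:s\in\mathcal S\setminus\{0\}\}$.

Take $\mathcal S$ to be $\{0\}$, $\{s\le0\}$ and $\mathbb Z$ in turn. The classical prediction and interpolation formulas give the arithmetic, geometric and harmonic means of the spectrum. The second value is the variance obtained by the forward filtering of Hayashi and Sims [14]. For Gaussian first-order autoregressive errors with variance one and lag-one correlation $\varrho$, the bounds are as follows.

| Conditioning set | Bound | $\varrho=0.2$ | $\varrho=0.5$ | $\varrho=0.8$ |
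|---|---|---|---|---|
| Current covariates | $1$ | 1.000 | 1.000 | 1.000 |
| Current and past covariates | $1-\varrho^2$ | 0.960 | 0.750 | 0.360 |
| All covariates | $(1-\varrho^2)/(1+\varrho^2)$ | 0.923 | 0.600 | 0.220 |

The data have the same law in all three rows. The first row is the variance under working independence. If only the marginal mean is modeled, then by Corollary 1 no estimator can gain from the correlation in this example, in the local minimax sense. The whole gain comes from the exogeneity assumption.

## Appendix

### A.1. Proof of Lemma 1

Equip $\mathcal L$ with the inner product $\langle\cdot,\Gamma^{-1}\cdot\rangle$. Let $\mathbf X^*v$ be the residual of $G(v,0)$ after projection on the closure of $\{G(0,\varphi):\varphi\in\mathbb L\}$. Then $\mathbf I=\langle\mathbf X^*,\Gamma^{-1}\mathbf X^*\rangle$, and $\mathbf W^*=\Gamma^{-1}\mathbf X^*\mathbf I^{-1}$ satisfies the constraint. If $\mathbf W$ also satisfies it, then $\langle\mathbf W-\mathbf W^*,\mathbf X^*\rangle=0$. Hence $\Omega(\mathbf W)=\mathbf I^{-1}+\Omega(\mathbf W-\mathbf W^*)$. ∎

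### A.2. Proof of Theorem 1 (lower bound)

*Step 1: preparations.* Approximate the projections in A.1 by elements $G(0,\varphi)$. This gives a linear map $u(v)=(v,\varphi(v))$ for which $a(v)=\Gamma^{-1}Gu(v)$ satisfies
$$v'\mathbf Iv\le\Omega(a(v))\le v'\mathbf Iv+\varepsilon|v|^2/2. \tag{6}$$

For $m\in\mathbb R^J$, define
$$\mathsf K_h^{v,m}(dy)=\{1+x'\rho(h,y;\vartheta_0)\}\,\mathsf K_h(dy),\qquad
x=\big[\mathsf K_h\{\rho(\vartheta_v)\rho(\vartheta_0)'\}\big]^{-1}\{m-\mathsf K_h\rho(\vartheta_v)\}.$$
By C7 there is $m_0>0$, not depending on the map $u(\cdot)$, such that the density lies in $[1/2,3/2]$ whenever $|m|\le m_0$ and $v$ is small. It then defines a probability law under which $\rho(h,\cdot\,;\vartheta_v)$ has mean $m$.

If $r\ge1$, fix $\delta\in(0,1/2]$ with $2\delta\{1+\sup|\rho(\vartheta_0)|\}\le m_0$. If $r=0$, put $\delta=1/2$.

The construction uses numbers $0<p\le\kappa\le1/2$ and an integer $\ell_0$. For each $\ell\le\ell_0$ it also uses a bounded function $S_\ell(v)$ of the path, linear in $v$ and of $P$-mean zero. These are chosen in Step 6. The radius $v_0$ is chosen last, and constants in $O(|v|)$ and $O(|v|^2)$ may depend on all earlier choices.

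*Step 2: the process.* Start a new segment at each integer independently with probability $p$. Call a segment *short* if its length $\ell$ is at most $\ell_0$, and *long* otherwise. Give each segment its own independent two-sided path $U^\circ$, whose times $1,\dots,\ell$ are aligned with the segment. This path has law $\{1+S_\ell(v)\}P$ for a short segment and law $P$ for a long one. A superscript $\circ$ at time $t$ refers to the path of the segment containing $t$.

In a short segment, let $w_t$ be the projection of $\rho_t^\circ(\vartheta_v)$ on the closure of $\{a_t:a\in\mathcal A\}$ in $L_2$ of the tilted law. In a long segment, let $w_t=\rho_t^\circ(\vartheta_v)-\rho_t^\circ(\vartheta_0)$. In both cases, under the law of the path,
$$E\big[a_t(U^\circ)'\{\rho^\circ_t(\vartheta_v)-w_t\}\big]=0\quad\text{for all }a\in\mathcal A. \tag{7}$$

We also have, uniformly,
$$w_t=\dot w_tv+O(|v|^2),\qquad\text{with }\dot w_t\text{ bounded}. \tag{8}$$
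For long segments this is C7(i). For short segments under I3 it follows from the finite-dimensional projection formula. Under I1 or I2,
$$w_{tj}=\frac{E_P[\{1+S_\ell(v)\}\rho_{tj}(\vartheta_v)\mid\mathcal F_{tj}]}{E_P[1+S_\ell(v)\mid\mathcal F_{tj}]},$$
and (8) follows because boundedness of $\Gamma_0$ gives $E_P(\rho_{tj}^2\mid\mathcal F_{tj})\le C$.

In a short segment, $\dot w_tv$ is the $L_2(P)$ projection of $S_\ell(v)\rho_t+\dot\rho_t(u(v))$. Test it against instruments and use $\Gamma a(v)=Gu(v)$. For $1\le t\le\ell$ this gives
$$\|\dot w_tv\|_2\le\|\Gamma_0\|^{1/2}\Big\|S_\ell(v)-\sum_{s=1}^\ell a_s(v)'\rho_s\Big\|_2+\|a(v)\|_2\sum_{l:\,t+l\notin[1,\ell]}\|\Gamma_l\| . \tag{9}$$

We now define the observed process. Let $\xi_t$ be i.i.d. uniform on $[0,1]$. Call $t$ *settled* if the times $t-r,\dots,t-1$ lie in the same segment as $t$ and have all been *kept*. A settled time is kept if $\xi_t>\kappa$, and an unsettled time is kept if $\xi_t>1-\delta$.

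Set $V_t=V_t^\circ$ always, and $Y_t=Y_t^\circ$ if $t$ is kept. Otherwise draw $Y_t$ from $\mathsf K^{v,m_t}_{H_t}$, using a further independent uniform variable, where
$$m_t=\begin{cases}-\dfrac{1-\kappa}{\kappa}\,w_t,& t\text{ settled},\\[2mm]
-\dfrac{\delta}{1-\delta}\,\rho(H_t,Y_t^\circ;\vartheta_v),& t\text{ unsettled}.\end{cases} \tag{10}$$
For small $v$ we have $|m_t|\le m_0$. At a settled time, $H_t=H_t^\circ$.

To start the recursion, call $t$ *fresh* if no segment starts in $(t-r,t]$ and $\xi_s>1-\delta$ for $t-r\le s<t$. Since $1-\delta\ge\kappa$, a fresh time is settled whatever happened earlier. If $r=0$, every time is fresh. Otherwise, times spaced $r$ apart are fresh independently, each with probability at least $(\delta/2)^r$. The distance back to the last fresh time therefore has a geometric tail, with constants depending only on $r$ and $\delta$.

Running the recursion from the fresh times defines $U_t$ for all $t$. The result is a shift-equivariant function of an i.i.d. sequence, so it is stationary and ergodic. Let $Q_v$ be its law.

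A time $t$ is settled unless, since the last fresh time, a segment has started or some $\xi_s\le\kappa$. Hence
$$\Pr(t\text{ unsettled})\le\inf_{i\ge0}\{Ce^{-i/C}+2(i+1)\kappa\}=:\pi(\kappa), \tag{11}$$
and $\pi(\kappa)\to0$ as $\kappa\to0$.

*Step 3: the restrictions hold exactly.* Let $a\in\mathcal A$. The variable $a_t(U)$ involves no response at time $t$ or later. Integrate out $\xi_t$ and the draw at time $t$. By (10), unsettled times contribute zero, and
$$E\{a_t(U)'\rho_t(\vartheta_v)\}=(1-\kappa)\,E\big[1\{t\text{ settled}\}\,a_t(U)'\{\rho_t^\circ(\vartheta_v)-w_t\}\big].$$

Now condition on the segmentation, on the paths of all other segments, and on the uniform variables used before time $t$. These determine whether $t$ is settled, and they leave the law of the current path unchanged. If $t$ is settled, then $a_t(U)=\tilde a_t(U^\circ)$ for some $\tilde a\in\mathcal A$, for the following reasons.

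- Under I3, $H_t=H_t^\circ$.
- Under I1, in addition, each $V_s$ either equals $V_s^\circ$ from the current path or has been fixed.
- Under I2, each $Y_s$ with $s\le t-q$ is a function of fixed variables, of the current path up to time $s$, and of its variables $w_{s'}$ with $s'\le s$. All of these are measurable with respect to that path's information set at time $t$.

By (7), the expectation is zero.

*Step 4: closeness and mixing.* With probability at least $1-m\{2\kappa+\pi(\kappa)\}$, a given window of length $m$ lies in one segment and is kept throughout. This event depends only on the segmentation and the $\xi_t$. Therefore
$$\mathrm{TV}(Q_v^m,P^m)\le m\{2\kappa+\pi(\kappa)\}+O(|v|),$$
which completes (i) for small $\kappa$ and $v_0$.

The assertion about $V_0$ holds once $|S_\ell(v)|\le1/2$. The moment bound holds because the residual is bounded by $C$ at redrawn times and when $r\ge1$, and by $|\rho_t^\circ(\vartheta_0)|+1$ otherwise.

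For the mixing bound put $l'=\lfloor l/2\rfloor$, and assume $l'>r$, since otherwise the bound is trivial. Let $\Xi_t$ consist of $H_t^\circ$, $Y_t^\circ$, $w_t$, the indicator of a segment start at $t$, and the two uniform variables at $t$. Then $(U_t)_{t\le0}$ is a function of $(\Xi_t)_{t\le0}$. Also $(U_t)_{t\ge l}$ is a function of $(\Xi_t)_{t\ge l'}$, unless $[l'+r,l]$ contains no fresh time. That event has probability at most $Ce^{-l/C}$.

Suppose first that $l'\ge2\ell_0$. Given the segmentation, $(\Xi_t)_{t\le0}$ and $(\Xi_t)_{t\ge l'}$ are independent unless $0$ and $l'$ lie in one segment. That segment is then long, so their joint law is within $b_P(l'-r)$ of the product of their conditional laws. The first conditional law depends only on the segment starts at times up to $\ell_0$. The second depends only on those after $l'-\ell_0$. These two sets of starts are independent. Averaging over the segmentation gives $b_\Xi(l')\le b_P(l'-r)$, and the bound in (ii) follows.

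For the finitely many $l$ with $l'<2\ell_0$, modify the construction by treating the segments containing $0$ or $l'$ as long. This changes at most two path laws and $2\ell_0$ redraw kernels, each by $O(|v|)$. It therefore changes the law of the whole process by $O(|v|)$ in total variation. The preceding argument applies to the modified process, because the two conditional laws now depend only on the starts up to $0$ and from $l'$ on. For small $v_0$, the extra $O(|v|)$ is below $e^{-l}$. This proves (ii).

*Step 5: local asymptotic normality.* We enlarge the experiment, which can only reduce the minimax risk. For cluster $i$, reveal the segmentation and all the $\xi_t$; their law does not involve $v$. Let $t_0\le1$ be the last fresh time up to time $1$. Reveal also the paths of the segments that meet $[t_0,m_i]$, and the responses on that interval. The original data are a function of what is revealed.

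The likelihood ratio with respect to $v=0$ has one factor for each revealed segment and one for each redraw. Order the factors by time, placing the factor of a segment at its start and before any redraw there. Under $v=0$, each factor has conditional mean one. By (8), (10) and C7(i), each has the form $1+v'z+O(|v|^2)$ with $z$ bounded.

Let $z_t$ be the sum of the scores $z$ at time $t$. Then $(z_t)$ is a bounded, stationary, ergodic martingale difference sequence. Put $\mathbf F=Ez_0z_0'$.

Take $v=x/\sqrt N$ with $x$ fixed. The expected number of factors before time $1$ is bounded for each cluster, so together they contribute $o_P(1)$ to the log likelihood ratio. The $O(|v|^2)$ terms are martingale differences and also sum to $o_P(1)$. The $L_1$ ergodic theorem and $n/N\to0$ give $N^{-1}\sum z_tz_t'\to\mathbf F$. Expanding the logarithm and using the martingale central limit theorem, we find that the log likelihood ratio equals
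$$x'Z_N-\tfrac12x'\mathbf Fx+o_P(1),\qquad Z_N\xrightarrow{d}\operatorname{Normal}(0,\mathbf F).$$

For such a family with $\mathbf F$ nonsingular, the local asymptotic minimax theorem ([10]; [18], Section II.12) bounds the left side of (iii) below by $R_\omega(\mathbf F^{-1})$.

*Step 6: the information.* The segment and redraw scores are orthogonal. The segment scores contribute to $v'\mathbf Fv$ the amount
$$\sum_{\ell\le\ell_0}\ell p^2(1-p)^{\ell-1}\cdot\frac{E_PS_\ell(v)^2}{\ell}. \tag{12}$$

A redraw score is at most $C(1+|\dot w_t|/\kappa)$ at a settled time and at most $C$ at an unsettled time. Here $C$ may depend on $u(\cdot)$, but not on $\kappa$, $p$, $\ell_0$ or $S_\ell$. Given the segmentation and the paths, a settled redraw has probability at most $\kappa$. By (11), the redraws contribute at most
$$C|v|^2\{\kappa+\pi(\kappa)+\kappa^{-1}E|\dot w_0|^2\}. \tag{13}$$

First fix $\kappa$ small. Then take $p$ small, then $\ell_0$ large, and then each $S_\ell(v)$ close in $L_2(P)$ to $\sum_{s\le\ell}a_s(v)'\rho_s$.

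The weights $\ell p^2(1-p)^{\ell-1}$ form the law of the length of the segment containing $0$. As $p\to0$, the distances from $0$ to both ends of that segment diverge in probability. Hence (12) can be made arbitrarily close to $\Omega(a(v))$, uniformly over $|v|\le1$. By (9) and C6, the contribution of short segments to $E|\dot w_0|^2$ can be made arbitrarily small. So can that of long segments, on which $|\dot w_0|\le C$ and whose probability vanishes as $\ell_0\to\infty$.

Thus (13) is arbitrarily small. By (6), we can arrange that $\mathbf F$ is nonsingular and $\mathbf F\le\mathbf I+\varepsilon\,\mathrm{Id}$. Since $R_\omega$ is nondecreasing in its argument by Anderson's inequality, (iii) follows.

In the i.i.d. case, $\Gamma_l=0$ for $l\ne0$, so the last term of (9) vanishes. Take $p=\ell_0=1$. Every time is settled, the output is i.i.d., and its marginal law is within $\kappa+O(|v|)$ of that of $P$. Steps 3, 5 and 6 apply as before. ∎

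### A.3. Two lemmas on balancing

From now on, constants depend only on $A$, $\alpha$, $\alpha_0$, $\mu$ and the dimensions, unless stated otherwise. If $\|\vartheta\|_\alpha\le A$, then $\eta_0(\vartheta)$ is uniformly bounded, so $\mu'(\eta_0(\vartheta))$ is bounded away from zero and infinity.

**Lemma 2.** *Let $Q\in\mathcal P_A$, and let $\Delta=\operatorname{diag}\mu'(\eta_0(\vartheta))$ for any $\vartheta$ with $\|\vartheta\|_\alpha\le A$. For $g\in\mathcal A$ and $c\in\mathbb R^K$ there is a unique $\bar u$ with $|\bar u|<\infty$ such that $\bar a=g-\eta_0(\bar u)$ satisfies*
$$E_Q\{\bar a'\Delta\eta_0(u)\}=c'v\quad\text{for all }u=(v,\varphi).$$
*The component functions of $\bar u$ are essentially bounded, and for a constant $M$,*
$$|\bar u|\le C\sup_{|u|\le1}\big|E_Q\{g'\Delta\eta_0(u)\}-c'v\big|,\qquad \|\bar a\|_\infty\le M(\|g\|_\infty+|c|).$$

*Proof.* By C1 and C2, the quadratic form $E_Q\{\eta_0(u)'\Delta\eta_0(u)\}$ is equivalent to $|u|^2$. The Riesz representation theorem gives $\bar u$ and the first bound. In particular $|\bar u|\le CB$, where $B=\|g\|_\infty+|c|$.

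Let $\bar\varphi_d$ be the component functions of $\bar u$, and let $f_{jd}$ be the density of $T_{0jd}$. Testing against a single centered component shows that
$$\sum_jf_{jd}(x)\,E_Q(\bar a_j\Delta_{jj}\mid T_{0jd}=x)$$
is almost everywhere constant in $x$. The constant is $\sum_jE_Q(\bar a_j\Delta_{jj})$, whose absolute value is at most $CB$.

In this expression, the coefficient of $\bar\varphi_d(x)$ is bounded away from zero. All other terms are at most $CB$ in absolute value, because for $d'\ne d$ condition C1 gives
$$f_{jd}(x)\,E_Q\{|\bar\varphi_{d'}(T_{0jd'})|\mid T_{0jd}=x\}\le A\int_0^1|\bar\varphi_{d'}| .$$
Hence $\|\bar\varphi_d\|_\infty\le CB$, and the second bound follows. ∎

**Lemma 3.** *Fix $\tilde\vartheta$, and run (3) on i.i.d. blocks from $Q\in\mathcal P_A$ for one of the pairs $(g,c)$ used in Step 2. Let $\bar u$ and $\bar a$ be given by Lemma 2 with $\Delta=\tilde\Delta_0$. For every $\lambda\in\mathbb H$,*
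$$E\|\hat a-\bar a\|_{L_2(Q)}^2\le C\Big\{|\bar u-\lambda|^2+\frac{\|\lambda\|_{\mathbb H}^2}{\gamma\nu}+\gamma\Big\},\qquad
E\big\|E_Q(\eta_0^*\tilde\Delta_0\hat a)-c\big\|_{\mathbb H}^2\le\frac C{\gamma\nu}.$$
*Here $E_Q$ integrates over a new path, with the function $\hat a$ held fixed.*

*Proof.* Let $\psi_i$ be the expression in braces in (3); its norm is at most $C$. Write $(f,\tilde f)_\sim=E_Q(f'\tilde\Delta_0\tilde f)$. Given the earlier blocks, the mean of $\langle\psi_i,\lambda_i-\lambda\rangle_{\mathbb H}$ is
$$\big(a^{(i)}-\bar a,\ \eta_0(\lambda_i-\bar u)\big)_\sim+\big(a^{(i)}-\bar a,\ \eta_0(\bar u-\lambda)\big)_\sim .$$

For real $x$ and $|y|\le M$ we have $([x]_M-y)(x-y)\ge([x]_M-y)^2$. Apply this to each component, with $x=g-\eta_0(\lambda_i)$ and $y=\bar a$. It shows that the first term is at most $-\|a^{(i)}-\bar a\|_\sim^2$. The second term is at most $\frac12\|a^{(i)}-\bar a\|_\sim^2+C|\bar u-\lambda|^2$. Expanding $\|\lambda_{i+1}-\lambda\|^2_{\mathbb H}$ and summing over $i$ gives
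$$E\|\lambda_{\nu+1}-\lambda\|_{\mathbb H}^2+\gamma\sum_{i\le\nu}E\|a^{(i)}-\bar a\|_\sim^2\le\|\lambda\|_{\mathbb H}^2+C\gamma\nu|\bar u-\lambda|^2+C\gamma^2\nu .$$
The first claim follows by convexity.

Taking $\lambda=0$ gives $E\|\lambda_{\nu+1}\|^2_{\mathbb H}\le C\gamma\nu$. The vector $E_Q(\eta_0^*\tilde\Delta_0\hat a)-c$ is the average of the conditional means of the $\psi_i$. It therefore differs from $\lambda_{\nu+1}/(\gamma\nu)$ by an average of $\nu$ bounded martingale differences. This proves the second claim. ∎

### A.4. Proof of Theorem 2 (asymptotic normality)

Write $\vartheta=\vartheta(P_N)$. By the definition of $b$ and induction (Eberlein [9]), the joint law of the $3\nu$ blocks and the main sample is within $3\nu\,b(\lceil e^{\sqrt{\log N}}\rceil)=o(1)$ of the product of their laws. We may thus treat them as independent.

If $f$ and $\tilde f$ depend only on $(U_t)_{|t|\le k}$, Davydov's inequality [7] gives
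$$|\operatorname{cov}(f_0,\tilde f_l)|\le C\|f\|_3\|\tilde f\|_3\,b(|l|-2k)^{1/3}. \tag{14}$$
By C5, the last factor has sum $O(k+1)$ over $l$, and sum $O((k+1)^2)$ when weighted by $|l|$. By C4 and Hölder's inequality, $\|a_0'e_0\|_3\le C\|a\|_{12}$.

*The pilot.* Put $R=\nu^{1/(2\alpha+1)}$ and let $\vartheta^R$ be the truncation of $\vartheta$ at frequency $R$. The empirical Gram matrix of the $O(R)$ bounded regressors differs from its mean by $O_P(R/\sqrt\nu)=o_P(1)$ in Frobenius norm. By C2, with probability tending to one, the criterion is strongly convex on its domain, with a fixed constant.

Its gradient at $\vartheta^R$ has mean of norm $O(R^{-\alpha})$ and total variance $O(R/\nu)$. Hence $|\tilde\vartheta-\vartheta|=O_P(\nu^{-\alpha/(2\alpha+1)})$. We have $\nu=N^{1-o(1)}$ and $\|\tilde\vartheta-\vartheta\|_\alpha\le2A$. Interpolating between the norms, we get, for some $\tau>0$,
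$$|\tilde\vartheta-\vartheta|^2=O_P(N^{-1/2-\tau}),\qquad\|\tilde\vartheta-\vartheta\|_{\mathbb H}=O_P(N^{-\tau}). \tag{15}$$

*The variance estimate.* Consider one entry of $\hat\Omega$, given the first two groups. Replacing $\tilde e$ by $e$ changes it by at most $CL\|\tilde\vartheta-\vartheta\|_{\mathbb H}$ in mean. After this replacement, its standard deviation is $O(L/\sqrt\nu)$, and by (14) its bias is $O(k^2/L)$. Since $L\le\log N$,
$$\big\|\hat\Omega-\Omega_{P_N}\big((\hat{\mathbf A},\hat{\mathbf B})\big)\big\|=O_P(k^3/L). \tag{16}$$

Completing the square shows that, for every $k\times K$ matrix $\Lambda$,
$$\hat\Sigma+k^{-1}\hat\Lambda'\hat\Lambda\le(\mathrm{Id},-\Lambda')\,\hat\Omega\,(\mathrm{Id},-\Lambda')'+k^{-1}\Lambda'\Lambda. \tag{17}$$
The matrix $\hat{\mathbf A}$ is bounded and depends only on $V_0$, so $\hat\Omega_{11}=O_P(1)$. Taking $\Lambda=0$ gives $\hat\Sigma=O_P(1)$, $\|\hat\Lambda\|=O_P(\sqrt k)$ and $\|\hat{\mathbf W}\|_\infty=O_P(k)$. By (16),
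$$\hat\Sigma-\Omega_{P_N}(\hat{\mathbf W})=O_P(k^4/L)=o_P(1). \tag{18}$$

*The expansion.* Put $f_t=\hat{\mathbf W}_t'\{\mu(\eta_t(\vartheta))-\mu(\eta_t(\tilde\vartheta))\}$. Then
$$\hat\beta-\beta=N_1^{-1}\sum\hat{\mathbf W}_t'e_t+N_1^{-1}\sum f_t-(\beta-\tilde\beta).$$
Condition on the three groups of blocks. Taylor's formula, Lemma 3 and (15) give
$$\begin{aligned}
E f_0&=E\{\hat{\mathbf W}_0'\tilde\Delta_0\eta_0(\vartheta-\tilde\vartheta)\}+O_P(k|\vartheta-\tilde\vartheta|^2)\\
&=\beta-\tilde\beta+O_P\{k(\gamma\nu)^{-1/2}N^{-\tau}+kN^{-1/2-\tau}\}\\
&=\beta-\tilde\beta+o_P(N^{-1/2}).
\end{aligned}$$
Also $\|f\|_\infty=O_P(kN^{-\tau})$. By (14), the conditional variance of $N_1^{-1}\sum f_t$ is $O_P(k^3N^{-1-2\tau})$. This proves the expansion.

*The normal approximation.* The terms $\hat{\mathbf W}_t'e_t$ have conditional mean zero, since the columns of $\hat{\mathbf W}$ belong to $\mathcal A$. By (14), their sum has conditional covariance $N_1\Omega_{P_N}(\hat{\mathbf W})+O_P(nk^4)$. Moreover $nk^4/N\le k^4/L^2\to0$.

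Split the concatenated main sample into alternating stretches of lengths $\lfloor N^{1/4}\rfloor$ and $\lfloor N^{1/8}\rfloor$. The short stretches contribute variance $O_P(k^3N^{7/8})$. The sums over the long stretches are independent up to a total variation error $Nb(\lfloor N^{1/8}\rfloor-2k)=o(1)$. The sum of their fourth moments, divided by $N^2$, is $O_P(k^4N^{-1/4})$.

By Lyapunov's theorem and (18), the bounded Lipschitz distance between the conditional law of $N_1^{-1/2}\sum\hat{\mathbf W}_t'e_t$ and $\operatorname{Normal}(0,\hat\Sigma)$ tends to zero in probability. Since $\hat\Sigma$ is tight, the theorem follows. ∎

### A.5. Proof of Theorem 3 (efficiency)

We first show that $|\vartheta(P_N)-\vartheta_0|\to0$. Consider the variable
$$\eta_0(\vartheta(P_N)-\vartheta_0)'\{Y_0-\mu(\eta_0(\vartheta_0))\}.$$
It has mean zero under $P$, and by C2 it has mean at least $|\vartheta(P_N)-\vartheta_0|^2/C$ under $P_N$. Its second moment is bounded under both laws, so the two means differ by at most $Cd(P_N,P)^{1/2}$. This gives the claim. By interpolation, the convergence also holds in $\mathbb H$.

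Apply Lemma 2 under $P$, with $\Delta=\Delta_0$, to the pairs of Step 2. For a given pair, call the result $a^P=g-\eta_0(u^P)$. Let $\mathbf A^P$ and $\mathbf B^P$ be the corresponding matrices.

For $c=0$, the map $g\mapsto a^P$ extends to a bounded projection of $\mathcal L$ onto $\{a:\langle a,Gu\rangle=0\text{ for all }u\}$. The columns of $\mathbf A^P-\mathbf W^*$ lie in this space, and the $g^l$ have dense span. Since $\Gamma$ is bounded, for each $\varepsilon>0$ there is a matrix $\Lambda_0$ with finitely many nonzero rows such that
$$\Omega_P(\mathbf A^P-\mathbf B^P\Lambda_0)\le\mathbf I^{-1}+\varepsilon\,\mathrm{Id}. \tag{19}$$

Fix one of the finitely many pairs involved. Let $\bar u$ be its solution in Lemma 2 under $P_N$, with $\Delta=\tilde\Delta_0$. Applying that lemma with $a^P$ in place of $g$ gives
$$|\bar u-u^P|\le C\{d(P_N,P)^{1/2}+|\tilde\vartheta-\vartheta_0|\}=o_P(1).$$
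In Lemma 3, take $\lambda$ to be a finite truncation of $u^P$. Let $N\to\infty$, and then let the truncation level grow. This yields $\|\hat a-a^P\|_{L_2(P_N)}=o_P(1)$. Both functions are bounded, so the same holds in $L_{12}(P_N)$.

These instruments involve a fixed window. By (14),
$$\Omega_{P_N}(\hat{\mathbf A}-\hat{\mathbf B}\Lambda_0)=\Omega_{P_N}(\mathbf A^P-\mathbf B^P\Lambda_0)+o_P(1).$$
Each autocovariance on the right converges to its value under $P$, by convergence in total variation, C4 and the convergence of $\vartheta(P_N)$. The series is dominated by (14). Combining (16), (17) with $\Lambda=\Lambda_0$, and (19), we obtain $\hat\Sigma\le\mathbf I^{-1}+\{\varepsilon+o_P(1)\}\mathrm{Id}$. Since $\varepsilon$ is arbitrary, the first assertion follows.

Now let $P_N=P$. By Lemma 3 and (15), $\langle\hat{\mathbf W},Gu\rangle=v+o_P(1)$ for each fixed $u=(v,\varphi)$ with $\varphi\in\mathbb L$. For $c\in\mathbb R^K$,
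$$\Omega(\hat{\mathbf W}c)\ge2\langle\hat{\mathbf W}c,Gu\rangle-\langle Gu,\Gamma^{-1}Gu\rangle=2c'v-\langle Gu,\Gamma^{-1}Gu\rangle+o_P(1).$$
By (5), the supremum over $u$ of the nonrandom part is $c'\mathbf I^{-1}c$. Together with (18) and the upper bound, this gives $\hat\Sigma\to\mathbf I^{-1}$ in probability. Theorem 2 then gives the normal limit. ∎

### A.6. Proof of Corollary 1

By Theorem 1(i) and (ii), after shrinking $v_0$ if necessary, the laws $Q_v$ belong to $\mathcal P_A$ for all $A$ above a threshold that does not depend on $\varepsilon$. Theorem 1(iii) and the continuity of $R_\omega$ show that the first limit is at least $R_\omega(\mathbf I^{-1})$.

The first limit is at most the second. Suppose that the second exceeded $R_\omega(\mathbf I^{-1})$. A diagonal choice would give $P_N\in\mathcal P_A$ with $d(P_N,P)\to0$, along a subsequence of which the risk of $\hat\beta$ exceeds $R_\omega(\mathbf I^{-1})$ by a fixed amount. By Theorem 2, that risk equals $ER_\omega(\hat\Sigma)+o(1)$. By Theorem 3 and the monotonicity of $R_\omega$, it is at most $R_\omega(\mathbf I^{-1})+o(1)$, a contradiction. ∎
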